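\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[margin=2cm]{geometry}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{A short proof of the index formula for nonlocal elliptic boundary value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boltachev and Savin found the index of elliptic Boutet de Monvel operators with shifts by a group of isometries of polynomial growth. We derive their formula from the index theorem on closed manifolds without classifying elliptic problems up to stable homotopy and without $K$-theory of $C^*$-algebras. The main step is one explicit path of isometries, the same for all problems, which splits the boundary symbol into factors close to the identity.
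\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the index formula of Boltachev and Savin~\cite{BS}, announced in~\cite{Sav}, for boundary value problems that contain shifts by a discrete group of isometries.

For problems without shifts, Atiyah and Bott~\cite{AB} and Boutet de Monvel~\cite{BdM} computed the index by deforming the symbol until it is trivial near the boundary. Fedosov~\cite{Fed} expressed the answer through the original symbol by means of a regularized trace. Melo, Nest, Schick and Schrohe~\cite{MNS,MSS} replaced the deformations by exact sequences in $K$-theory. Their starting point is that an ideal in the Toeplitz algebra has zero $K$-groups.

For operators with isometric shifts on closed manifolds, the index formula is due to Nazaikinskii, Savin and Sternin~\cite{NSS}. In~\cite{BS}, the passage to manifolds with boundary rests on a classification of elliptic problems up to stable homotopy. One goes over to $C^*$-closures by spectral invariance, identifies the group of stable homotopy classes with the $K$-group of a mapping cone, and computes that group by comparing two periodic exact sequences. The recent classification for partial actions by Ewert, Savin and Schrohe~\cite{ESS} also uses $K$-theory of mapping cones, along the lines of~\cite{MNS,MSS}.

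We keep the classical aim of making the symbol trivial near the boundary, but reach it by direct multiplication. A boundary symbol is a series in the unilateral shift $S$ and its adjoint, and any other isometry can be substituted for $S$. The segment $1-t+tS$ joins $1$ to $S$, and its points have explicit isometric dilations. Substituting these dilations shows that a normalized boundary symbol is stably a product of elements $1-q$ with $\|q\|<1$. Each such factor is removed by a cutoff function and a Neumann series. This argument is a variant of the homotopy in Cuntz's proof of Bott periodicity~\cite{Cun}, written with the Sz.-Nagy dilation~\cite{SNF}.

The normalization uses model symbols, which are analogues of the classical order-reducing problems (see~\cite{BdM,BS,ESS}). We show that their analytic and topological indices both vanish by adding a variable, a device that goes back to Agmon~\cite{Agm}. We also give a short proof of the homotopy invariance of the Chern character, established in~\cite{Fed,BS}; see~\cite{BS2} for an approach through cyclic cocycles. We take as known the standard Boutet de Monvel calculus and, as in~\cite{BS}, the index theorem on closed manifolds. No result of~\cite{BS} is used.

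The paper is arranged as follows. Secs.~2 and~3 fix the notation for operators and symbols. The Chern character is treated in Sec.~4, and the index theorem is stated in Sec.~5. Sec.~6 contains the model symbols and the factorization. The theorem is proved in Sec.~7.

\section{Boutet de Monvel algebra and Toeplitz operators}

The facts about the calculus in this section can be found in~\cite{BdM,RS,Gru}.

\paragraph{Operators on the half-line.}
Let $\overline H_+\subset L^2(\mathbb R_{\xi_n})$ be the Fourier image of $L^2(\mathbb R_+)$, and let $\Pi_+$ be the orthogonal projection onto it. This space has the orthonormal basis
$$
e_k=\frac{z^k}{\sqrt\pi\,(\xi_n-i)},\quad k\ge0,\qquad\text{where } z=\frac{\xi_n+i}{\xi_n-i}.
$$
As $\xi_n$ increases, $z$ runs clockwise around the unit circle, and $z=1$ corresponds to $\xi_n=\infty$. The operator $S=\Pi_+z$ is the shift $e_k\mapsto e_{k+1}$, and $S^*=\Pi_+z^{-1}$.

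Boundary symbols of order and type zero take values in the algebra $\mathcal T$ of operators
$$
b=(\Pi_+\hat b\oplus0)+K\quad\text{on }\overline H_+\oplus\mathbb C,
$$
where $\hat b$ is a smooth function on the circle and $K$ has a rapidly decreasing matrix. We call $\hat b$ the \emph{principal symbol} of $b$ and $\tr'b=\tr K$ its \emph{regularized trace}. Fedosov's formula~\cite{Fed} reads
\begin{equation}\label{defect}
\tr'[b_1,b_2]=\frac1{2\pi i}\int_{\mathbb R}(\partial_{\xi_n}\hat b_1)\,\hat b_2\,d\xi_n .
\end{equation}
Indeed, both sides vanish if $\hat b_1=0$ or $\hat b_2=0$, and both equal $-j\delta_{j+k,0}$ for $b_1=\Pi_+z^j$, $b_2=\Pi_+z^k$.

The matrix units in the basis $e_k$ are $S^jS^{*k}-S^{j+1}S^{*(k+1)}$. It follows that the corner of $\mathcal T$ acting on $\overline H_+$ consists of the series
\begin{equation}\label{series}
b=\sum_{j,k\ge0}b_{jk}S^jS^{*k}
\end{equation}
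with rapidly decreasing coefficients. The coefficients are determined by $b$, and such series are multiplied by the single rule $S^*S=1$.

\paragraph{Symbols.}
Let $M$ be a compact Riemannian manifold of dimension $n$ with boundary $X$. Near $X$ we use geodesic collar coordinates $(x',x_n)$ and dual variables $(\xi',\xi_n)$. Let $\Psi_B(M)$ be the Boutet de Monvel algebra of operators of order and type zero on $L^2(M)\oplus L^2(X)$. Its symbol algebra $\Sigma$ consists of the pairs
$$
\sigma=(\sigma_M,\sigma_X)\in C^\infty(S^*M)\oplus C^\infty(S^*X,\mathcal T),\qquad \hat\sigma_X=\sigma_M|_{x_n=0},
$$
with the \emph{transmission property}: $\sigma_M(x,\xi)-\sigma_M(x,-\xi)$ vanishes to infinite order at $x_n=0$, $\xi'=0$. The interior symbol $\sigma_M$ is extended to $\xi\ne0$ by homogeneity of degree zero. The boundary symbol $\sigma_X$ is extended to $\xi'\neq0$ by twisted homogeneity, that is, by conjugation with dilations of $\xi_n$. Boundary symbols form a Fr\'echet algebra $\Sigma_X$, with the seminorms of $\sigma_X$ in $C^\infty(S^*X,\mathcal T)$ and of $\hat\sigma_X$ in $C^\infty(S^*M|_X)$.

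The kernel of the symbol homomorphism $\Psi_B(M)\to\Sigma$ consists of compact operators. Quantization in local charts gives a continuous linear right inverse of this homomorphism.

\section{Operators with shifts. Elliptic symbols}

Let $\Gamma$ be a finitely generated group of isometries of $M$. We assume that it has polynomial growth with respect to the word length $|\gamma|$. In the collar we have $\gamma(x',x_n)=(\gamma x',x_n)$. We may therefore take the invariant metric to be a product near $X$; this does not affect the index formula (see Sec.~5). Fix a smooth function $\chi\colon\mathbb R\to[0,1]$ equal to $1$ near zero. We choose its support inside $(-1,1)$ and so small that $\chi(x_n)$ is supported in the product collar.

For an algebra $\mathcal A$ of functions, forms, symbols or operators, the \emph{smooth crossed product} $\mathcal A\rtimes\Gamma$ consists of the sums $\sum a_\gamma T_\gamma$ in which every seminorm of $a_\gamma\in\mathcal A$ decreases faster than any power of $|\gamma|$. The multiplication is given by $T_\gamma T_{\gamma'}=T_{\gamma\gamma'}$ and $T_\gamma a=\gamma(a)T_\gamma$, where $\gamma(a)=(\gamma^{-1})^*a$. The algebra $\Psi_B(M)\rtimes\Gamma$ acts on $L^2(M)\oplus L^2(X)$, with $T_\gamma u=u\circ\gamma^{-1}$.

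By a \emph{projection} we mean a pair $p=(P,Q)$ of idempotent matrices over $C^\infty(M)\rtimes\Gamma$ and $C^\infty(X)\rtimes\Gamma$. It defines an operator with interior symbol $P$ and boundary symbol $P'=P|_X\oplus Q$. Matrices are padded with zeros when their sizes have to agree.

\begin{definition}
An \emph{elliptic symbol} $\sigma\colon p_1\to p_2$ is a matrix $\sigma=p_2\sigma p_1$ over $\Sigma\rtimes\Gamma$ for which there is a matrix $\sigma^{-1}=p_1\sigma^{-1}p_2$ over $\Sigma\rtimes\Gamma$ with $\sigma^{-1}\sigma=p_1$ and $\sigma\sigma^{-1}=p_2$. A \emph{homotopy} is a smooth family of quadruples $(\sigma,\sigma^{-1},p_1,p_2)$.
\end{definition}

A matrix $\mathcal D=p_2\mathcal Dp_1$ over $\Psi_B(M)\rtimes\Gamma$ is \emph{elliptic} if its symbol $\sigma$ is elliptic. It is then a Fredholm operator from the range of $p_1$ to the range of $p_2$, since a quantization of $\sigma^{-1}$ inverts it modulo compact operators. Its index depends only on $\sigma$ and is denoted by $\ind\sigma$.

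\section{Chern character}

The definitions in this section are those of~\cite{BS}. We put $c=-1/2\pi i$ and use graded commutators.

\paragraph{Traces.}
Fix $\gamma\in\Gamma$. Its fixed point set $M^\gamma$ is a manifold with boundary $X^\gamma$, whose components may have different dimensions. Let $C^\gamma$ be the centralizer of $\gamma$ in the closure of $\Gamma$ in the isometry group of $M$, with normalized Haar measure $dh$. For a matrix $\omega=\sum\omega_{\gamma'}T_{\gamma'}$ over $\Omega(T^*M)\rtimes\Gamma$, set
\begin{equation}\label{tau}
\tau^\gamma(\omega)=\sum_{\gamma'\in\langle\gamma\rangle}\int_{C^\gamma}h^*\bigl(\tr g^*\omega_{\gamma'}\big|_{T^*M^\gamma}\bigr)\,dh .
\end{equation}
Here $\langle\gamma\rangle$ is the conjugacy class of $\gamma$, and $g\in\Gamma$ satisfies $\gamma'=g\gamma g^{-1}$. The integral does not depend on the choice of $g$, by invariance of $dh$.

For matrices over $\Omega(T^*X,\mathcal T)\rtimes\Gamma$, we define $\tau^\gamma_X$ in the same way, restricting to $T^*X^\gamma$ and composing the matrix trace with $\tr'$. Both maps commute with $d$. Since the group does not move $\xi_n$, we can also apply $\tau^\gamma$ to forms on $T^*X$ that depend on the parameter $\xi_n$.

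\begin{lemma}\label{traces}
The map $\tau^\gamma$ vanishes on commutators, and
$$
\tau_X^\gamma[\omega_1,\omega_2]=-c\int_{\mathbb R}\tau^\gamma\bigl((\partial_{\xi_n}\hat\omega_1)\,\hat\omega_2\bigr)\,d\xi_n .
$$
\end{lemma}

\begin{proof}
It suffices to take $\omega_l=\alpha_lT_{\gamma_l}$ with $\gamma_1\gamma_2=g\gamma g^{-1}$. For $\gamma_2\gamma_1$ we use the conjugating element $\gamma_1^{-1}g$. Put $\alpha=g^*\alpha_1$ and $\alpha'=g^*\gamma_1(\alpha_2)$. The products $\omega_1\omega_2$ and $\omega_2\omega_1$ enter~\eqref{tau} through the forms $\alpha\alpha'$ and $\alpha'\gamma(\alpha)$, and $\gamma(\alpha)=\alpha$ on the fixed point set. So the commutator enters through $[\alpha,\alpha']$. In the interior its trace is zero, and on the boundary we apply~\eqref{defect}.
\end{proof}

\paragraph{Chern forms.}
An \emph{extension} of an elliptic symbol $\sigma\colon p_1\to p_2$ consists of matrices $a=P_2aP_1$, $r=P_1rP_2$ over $C^\infty(T^*M)\rtimes\Gamma$ and matrices $a_X=P_2'a_XP_1'$, $r_X=P_1'r_XP_2'$ over $C^\infty(T^*X,\mathcal T)\rtimes\Gamma$. We require that $\hat a_X=a|_{x_n=0}$, $\hat r_X=r|_{x_n=0}$, and that $(a,a_X)=\sigma$, $(r,r_X)=\sigma^{-1}$ outside compact sets. One extension is
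\begin{equation}\label{ext}
a=(1-\chi(|\xi|))\,\sigma_M,\qquad
a_X=\Pi_+a|_{x_n=0}+(1-\chi(|\xi'|))\,(\sigma_X-\Pi_+\hat\sigma_X),
\end{equation}
with the same formulas for $r$ and $r_X$.

Given an extension, put
$$
\Theta_1=(2P_1-1)\,dP_1+r\,(da)P_1,\qquad \Theta_2=(2P_2-1)\,dP_2,\qquad
E_j=P_j\,e^{c\,(d\Theta_j+\Theta_j^2)} .
$$
The connection $d+\Theta_j$ commutes with $P_j$. On the ranges of $P_1$ and $P_2$ we obtain the connections denoted in~\cite{BS} by $\widetilde\nabla_{P_1}$ and $\nabla_{P_2}$. The Bianchi identity gives
\begin{equation}\label{bianchi}
dE_j=-[\Theta_j,E_j].
\end{equation}
Define $\Theta_j'$ and $E_j'$ on $T^*X$ in the same way from $P_j',a_X,r_X$. They also satisfy~\eqref{bianchi}. The \emph{Chern forms} are
$$
\ch^\gamma_M=\tau^\gamma\bigl(E_1-E_2+[a,E_1r]\bigr),\qquad
\ch^\gamma_X=\tau^\gamma_X\bigl(E'_1-E'_2+[a_X,E'_1r_X]\bigr).
$$
On an open set where $a$ and $r$ are mutually inverse, $a$ intertwines the two connections. There $aE_1r=E_2$ and $E_1ra=E_1$, so $\ch^\gamma_M=0$. The same holds for $\ch^\gamma_X$. In particular, both forms have compact support.

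For a form $\omega$ on $T^*M^\gamma$, write $\omega|_{x_n=0}=d\xi_n\wedge\omega'+\omega''$, where $\omega'$ and $\omega''$ do not contain $d\xi_n$, and put $\pi_*\omega=\int_{\mathbb R}\omega'\,d\xi_n$. Pairs of compactly supported forms on $T^*M^\gamma$ and $T^*X^\gamma$ form a complex with differential
$$
\partial(\omega,\omega_X)=(d\omega,\ \pi_*\omega+d\omega_X).
$$
Its cohomology is denoted by $H^*_c(T^*M^\gamma,\pi^\gamma)$, where $\pi^\gamma$ is the projection $\partial(T^*M^\gamma)\to T^*X^\gamma$.

\begin{prop}\label{chern}
We have $d\ch^\gamma_M=0$ and $d\ch^\gamma_X=\pi_*\ch^\gamma_M$. The class
$$
\ch^\gamma\sigma=[(\ch^\gamma_M,-\ch^\gamma_X)]\in H^{ev}_c(T^*M^\gamma,\pi^\gamma)
$$
is independent of the extension and is homotopy invariant.
\end{prop}

\begin{proof}
1. The first equality follows from~\eqref{bianchi} and Lemma~\ref{traces}. For the second, let $\hat\Theta$ and $\hat E$ be the principal symbols of $\Theta_1'$ and $E_1'$. At $x_n=0$ we have $\Theta_1=\hat\Theta+\beta\,d\xi_n$, where $\beta=r\,\partial_{\xi_n}a$. The part of the curvature containing $d\xi_n$ is $d\xi_n\wedge(\partial_{\xi_n}\hat\Theta-d\beta-[\hat\Theta,\beta])$, where $d$ now acts on $T^*X$. The form $E_2$ does not contain $d\xi_n$. Since $\tau^\gamma$ is a trace and $d\hat E=-[\hat\Theta,\hat E]$, we obtain
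$$
\pi_*\ch^\gamma_M=c\int_{\mathbb R}\tau^\gamma\bigl((\partial_{\xi_n}\hat\Theta)\hat E\bigr)\,d\xi_n-c\,d\int_{\mathbb R}\tau^\gamma(\beta\hat E)\,d\xi_n .
$$
By Lemma~\ref{traces}, the right-hand side equals
$$
-\tau^\gamma_X[\Theta_1',E_1']+d\tau^\gamma_X[a_X,E_1'r_X]=d\tau_X^\gamma\bigl(E_1'+[a_X,E_1'r_X]\bigr).
$$
The same lemma gives $d\tau^\gamma_X(E_2')=-\tau^\gamma_X[\Theta_2',E_2']=0$, because $P_2$ does not depend on $\xi_n$. This proves the second equality.

2. Consider a smooth family of symbols and extensions with parameter $t\in[0,1]$. Step~1 applies unchanged on $T^*M\times[0,1]$ and $T^*X\times[0,1]$. Write the Chern forms on these spaces as $\ch^\gamma_M(t)+dt\wedge\eta$ and $\ch^\gamma_X(t)+dt\wedge\eta_X$. The $dt$-components of the two equalities say that
$$
\frac{d}{dt}\bigl(\ch^\gamma_M(t),-\ch^\gamma_X(t)\bigr)=\partial(\eta,-\eta_X).
$$
Hence the class is constant. It remains to note that two extensions of one symbol are joined by a segment, and that~\eqref{ext} extends any homotopy of symbols.
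\end{proof}

\section{Index theorem}

Let $N^\gamma$ be the normal bundle of $M^\gamma$ in $M$, and let $\Omega$ be the curvature of its exterior algebra. Denote by $\ch^\gamma\Lambda(N^\gamma\otimes\mathbb C)$ the supertrace of $\gamma e^{c\Omega}$. Its component of degree zero is $\det(1-\gamma|_{N^\gamma})\neq0$. So the Levi-Civita connection defines the closed form
$$
\theta^\gamma=\Td(T^*M^\gamma\otimes\mathbb C)\wedge\ch^\gamma\Lambda(N^\gamma\otimes\mathbb C)^{-1}
$$
on $M^\gamma$. Its restriction to $X^\gamma$ is the analogous form for $X$.

We orient cotangent bundles by $\prod_j d\xi_j\wedge dx_j$. By Stokes' formula, the functional $(\omega,\omega_X)\mapsto\int\omega-\int\omega_X$ vanishes on the range of $\partial$. It defines the fundamental class $[T^*M^\gamma,\pi^\gamma]$. Set
$$
I^\gamma(\sigma)=\bigl\langle\ch^\gamma\sigma\wedge\theta^\gamma,[T^*M^\gamma,\pi^\gamma]\bigr\rangle
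=\int_{T^*M^\gamma}\ch^\gamma_M\wedge\,\theta^\gamma+\int_{T^*X^\gamma}\ch^\gamma_X\wedge\,\theta^\gamma .
$$
This number involves $\theta^\gamma$ only through its cohomology class on $M^\gamma$. Hence it is not affected by the change of metric made in Sec.~3.

\begin{theorem}[Boltachev--Savin]\label{main}
For every elliptic operator $\mathcal D$ with symbol $\sigma\colon p_1\to p_2$,
\begin{equation}\label{formula}
\ind\mathcal D=\sum_{\langle\gamma\rangle\subset\Gamma}
\bigl\langle\ch^\gamma\sigma\wedge\Td(T^*M^\gamma\otimes\mathbb C)\wedge\ch^\gamma\Lambda(N^\gamma\otimes\mathbb C)^{-1},[T^*M^\gamma,\pi^\gamma]\bigr\rangle .
\end{equation}
The series, taken over the conjugacy classes of $\Gamma$, is absolutely convergent.
\end{theorem}

We shall deduce this from the following result of~\cite{NSS}; see also~\cite[Theorem~10]{SS1} and~\cite[Sec.~2.1]{SS2}.

\begin{theorem}[Nazaikinskii--Savin--Sternin]\label{closed}
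Let $\Gamma$ be a finitely generated group of isometries of a closed manifold $Y$, of polynomial growth. Let $D$ be an elliptic pseudodifferential operator with shifts, acting between the ranges of idempotent matrices over $C^\infty(Y)\rtimes\Gamma$. Then
$$
\ind D=\sum_{\langle\gamma\rangle\subset\Gamma}\int_{T^*Y^\gamma}\ch_Y^\gamma\wedge\,\theta^\gamma,
$$
and the series is absolutely convergent.
\end{theorem}

Here the Chern character of the difference class of the symbol is written by means of its Chern--Weil representative $\ch^\gamma_Y=\tau^\gamma(E_1-E_2)$.

Our reduction will preserve the index and each term of the series separately. It uses the following common properties of these numbers.

\begin{lemma}\label{formal}
Let $I$ be $\ind$ or one of the $I^\gamma$. Then $I$ is homotopy invariant and is additive under direct sums and products of elliptic symbols. If $\sigma$ and $\sigma^{-1}$ are matrices over $(C^\infty(M)\oplus C^\infty(X))\rtimes\Gamma$, then $I(\sigma)=0$.
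\end{lemma}

\begin{proof}
Homotopy invariance follows from the continuity of quantization for $\ind$, and from Proposition~\ref{chern} for $I^\gamma$. Additivity under direct sums is clear. A symbol as in the last assertion is itself an invertible operator and an everywhere invertible extension, so $I(\sigma)=0$. Finally, for $\sigma\colon p_1\to p_2$ and $\sigma'\colon p_2\to p_3$, the homotopy
$$
\begin{pmatrix}\sigma'&0\\0&p_2\end{pmatrix}
\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix}
\begin{pmatrix}p_2&0\\0&\sigma\end{pmatrix},\qquad 0\le t\le\pi/2,
$$
joins $\sigma'\oplus\sigma$ to $\sigma'\sigma\oplus p_2$, up to a sign and the order of the coordinates in the source. Neither of these affects the index or the Chern forms.
\end{proof}

\section{Model symbols and factorization}

\paragraph{Neumann series.}
Let $\mathcal B$ be the corner of $\Sigma_X\rtimes\Gamma$ acting on $\overline H_+$. By~\eqref{series} and polynomial growth, its elements belong to the Banach algebra $\mathfrak B$ of series
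$$
b=\sum_{j,k,\gamma}b_{jk\gamma}\,S^jS^{*k}T_\gamma,\qquad b_{jk\gamma}\in C(S^*X),\qquad
\|b\|=\sum_{j,k,\gamma}\sup|b_{jk\gamma}|<\infty .
$$
The norm of a finite matrix is the sum of the norms of its entries. We often write $b$ in the form~\eqref{series}, with coefficients $b_{jk}=\sum_\gamma b_{jk\gamma}T_\gamma$ that commute with $S$ and $S^*$. The value of the principal symbol at $\xi_n=\infty$ is the homomorphism $b\mapsto b(\infty)=\sum b_{jk}$.

\begin{lemma}\label{neumann}
Let $n\geq2$, and let $q$ be a square matrix over $\mathcal B$ with $\|q\|<1$. Then every seminorm of $q^\nu$ decays exponentially as $\nu\to\infty$. In particular, $1-tq$ has an inverse over $\mathcal B$ that is smooth in $t\in[0,1]$.
\end{lemma}

\begin{proof}
Write $q=\sum q_vv$, where each word $v$ is a matrix unit times $S^jS^{*k}T_\gamma$, and put $|v|=j+k+|\gamma|$. Let $\|q\|_m=\sum(1+|v|)^m\|q_v\|_{C^m}$, where the $C^m$-norms are defined by covariant derivatives and so are $\Gamma$-invariant. A nonzero product of words is a word, and
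$$
1+|v_1\cdots v_\nu|\le\nu\max_l(1+|v_l|).
$$
Thus, in estimating $q^\nu$, we can assign the weight to one factor. By the Leibniz rule, at most $m$ factors are differentiated. Therefore
$$
\|q^\nu\|_m\le C_m\,\nu^{2m+1}\,\|q\|_m^{m+1}\,\|q\|^{\nu-m-1},\qquad \nu>m+1.
$$
The same argument applies to the principal symbol $\hat q$ over $C^\infty(S^*M|_X)\rtimes\Gamma$, whose norm for $m=0$ is at most $\|q\|$.
\end{proof}

The function $z(\xi_n/|\xi'|)$ is not smooth at $\xi'=0$, so $S$ itself is not a boundary symbol. We approximate it by
$$
V=\Pi_+\varphi,\qquad \varphi(z)=z+(1-z)\,\chi(|z-1|/\varepsilon).
$$
Since $\varphi=1$ near $z=1$, both $V$ and $V^*$ lie in $\mathcal B$. The function $\varphi-z$ has uniformly bounded derivative and support of length $O(\varepsilon)$, so it tends to zero in the Sobolev space $H^1$ of the circle. The $H^1$-norm dominates the $\ell^1$-norm of the Fourier coefficients. Hence
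\begin{equation}\label{approx}
\|V-S\|=\|V^*-S^*\|\to0\quad\text{as }\varepsilon\to0 .
\end{equation}

\paragraph{Model symbols.}
Take $\varepsilon$ with $\|V-S\|<1$. The row $(S,\ e_0)\colon\overline H_+\oplus\mathbb C\to\overline H_+$ is unitary. By Lemma~\ref{neumann} for constant coefficients, the row
$$
(V,\ e_0)=\bigl(1+(V-S)S^*\bigr)\,(S,\ e_0)
$$
also has an inverse in $\mathcal T$. The function $\varphi$ has no zeros, so it has a smooth logarithm $\lambda$ on the line $\mathbb R_{\xi_n}$. This logarithm is constant near $+\infty$ and near $-\infty$. Hence $\lambda(\xi_n/|\xi'|)$ is a smooth invariant function on $S^*M$ over the collar.

For an idempotent matrix $Q$ over $C^\infty(X)\rtimes\Gamma$, define the symbol $s_Q\colon(1,Q)\to(1,0)$ by
\begin{equation}\label{model}
(s_Q)_M=1-Q+Q\,e^{\chi(x_n)\lambda(\xi_n/|\xi'|)},\qquad (s_Q)_X=(1-Q+QV,\ \ Qe_0).
\end{equation}
The interior symbol is continued by $1$ outside the collar. It also equals $1$ near the set $x_n=0$, $\xi'=0$, so it has the transmission property. The factors that multiply $Q$ are invertible and commute with $Q$. Therefore $s_Q$ is elliptic.

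\begin{lemma}\label{zero}
We have $\ind s_Q=0$ and $I^\gamma(s_Q)=0$ for all $\gamma$.
\end{lemma}

\begin{proof}
Let $\Gamma$ act trivially on the circle $\mathbb S^1$, and let $\mu$ be the covariable on this circle. Formulas~\eqref{model}, with $(\xi',\mu)$ in place of $\xi'$, define an elliptic symbol on $M\times\mathbb S^1$. Its restriction to $\mu=0$ is $s_Q$. Take its extension~\eqref{ext}.

Fixing $\mu\in[0,1]$ in this extension gives a smooth family of quadruples $(a,r,a_X,r_X)$ on $T^*M$ and $T^*X$, mutually inverse outside fixed compact sets. Step~2 of the proof of Proposition~\ref{chern} applies to this family, since it does not use homogeneity. At $\mu=0$ we have an extension of $s_Q$. At $\mu=1$ the matrices are mutually inverse everywhere, so both Chern forms vanish. Thus $I^\gamma(s_Q)=0$.

Now quantize the symbol on $M\times\mathbb S^1$, using charts on $M$ and Fourier series on $\mathbb S^1$. The resulting Fredholm operator is a direct sum $\bigoplus_{\mu\in\mathbb Z}\mathcal D_\mu$ of operators on $M$, whose complete symbols are obtained by fixing $\mu$. A fixed value of $\mu$ affects only the lower order terms, so every $\mathcal D_\mu$ has symbol $s_Q$. In a Fredholm direct sum, all but finitely many summands are invertible. Thus $\ind s_Q=0$.
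\end{proof}

\paragraph{Factorization.}
Let $n\ge2$, and let $P\in\Mat_N(C^\infty(X)\rtimes\Gamma)$ be an idempotent. Put $\mathcal B_P=P\Mat_N(\mathcal B)P$ and $\mathfrak B_P=P\Mat_N(\mathfrak B)P$. We write $\mathbf 1$ for the unit $P$ of these algebras and for unit matrices over them.

\begin{prop}\label{factor}
Let $b\in\mathcal B_P$ be invertible, with $b(\infty)=\mathbf 1$. Then for some $m$ there are $q_1,\dots,q_L\in\Mat_m(\mathcal B_P)$ with $\|q_l\|<1$ such that
$$
b\oplus\mathbf 1\oplus\dots\oplus\mathbf 1=(\mathbf 1-q_L)\cdots(\mathbf 1-q_1).
$$
\end{prop}

\begin{proof}
1. For $0\le t\le1$, consider the infinite matrix
$$
W_t=\begin{pmatrix}
A_t&0&0&\cdots\\
B_t&0&0&\cdots\\
0&1&0&\cdots\\
0&0&1&\\
\vdots&\vdots&&\ddots
\end{pmatrix},\qquad A_t=1-t+tS,\qquad B_t=\sqrt{t(1-t)}\,(1-S).
$$
We have $W_t^*W_t=1$, because
$$
A_t^*A_t+B_t^*B_t=(1-t)^2+t^2+t(1-t)(S+S^*)+t(1-t)(2-S-S^*)=1 .
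$$
Let infinite matrices act by left multiplication on the Banach space of columns $\ell^1(\mathbb Z_+,\mathfrak B_P)$. The first column of $W_t^j$ has the entries $A_t^j,B_tA_t^{j-1},\dots,B_t$, and each other column has a single entry~$1$. Each column of $W_t^*$ has at most one nonzero entry. Since $\|A_t\|,\|B_t\|\le1$, the operator norms satisfy $\|W_t^j\|\le j+1$ and $\|W_t^*\|\le1$. Hence for $f=\sum f_{jk}S^jS^{*k}\in\mathcal B_P$ the series
$$
\rho_t(f)=\sum f_{jk}W_t^jW_t^{*k}
$$
converges absolutely and uniformly in $t$. The relation $W_t^*W_t=1$ makes $\rho_t$ a unital homomorphism.

At the endpoints, $W_0=1\oplus U$ and $W_1=S\oplus U$, where $U$ is the shift of the remaining coordinates. So $\rho_0(b)$ and $\rho_1(b)$ are block diagonal, with first blocks $b(\infty)=\mathbf 1$ and $b$, and with equal second blocks. Therefore
$$
G_t=\rho_t(b)\,\rho_0(b^{-1})
$$
is a continuous path of invertible operators from $G_0=\mathbf 1$ to $G_1=b\oplus\mathbf 1\oplus\mathbf 1\oplus\cdots$.

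2. Call a matrix finite if it has finitely many nonzero entries. We claim that $G_t-\mathbf 1$ is a norm limit of finite matrices over $\mathcal B_P$.

Let $\mathfrak J\subset\mathfrak B_P$ be the ideal defined by $f(\infty)=0$. The differences $W_t-W_0$ and $W_t^*-W_0^*$ are finite matrices over $\mathfrak J$. This class is preserved under multiplication by band matrices, so it contains every $W_t^jW_t^{*k}-W_0^jW_0^{*k}$. Since $\rho_0(b^{-1})$ is a limit of band matrices, the operator
$$
G_t-\mathbf 1=\bigl(\rho_t(b)-\rho_0(b)\bigr)\rho_0(b^{-1})
$$
is a limit of finite matrices over $\mathfrak J$. An element of $\mathfrak J$ can be written as $\sum f_{jk}(S^jS^{*k}-1)$. Truncate this series, approximate its coefficients by elements of $P\Mat_N(C^\infty(S^*X)\rtimes\Gamma)P$, and replace $S$ by $V$ using~\eqref{approx}. The result lies in $\mathcal B_P$ and is as close to the given element as we wish. This proves the claim.

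3. Invertible operators form an open set. By step~2, we can therefore replace $G_t$ by a polygonal path of invertible operators with the same endpoints, whose vertices differ from $\mathbf 1$ by finite matrices over $\mathcal B_P$. These matrices fit into one $m\times m$ corner. We obtain a path in $\Mat_m(\mathcal B_P)$ whose points are invertible in $\Mat_m(\mathfrak B_P)$.

Choose points $F_0=\mathbf 1,F_1,\dots,F_L=b\oplus\mathbf 1$ on this path so close together that $q_l=\mathbf 1-F_lF_{l-1}^{-1}$ has norm less than one. If $F_{l-1}^{-1}$ is a matrix over $\mathcal B_P$, then so is $q_l$, and by Lemma~\ref{neumann} so is $F_l^{-1}=F_{l-1}^{-1}(\mathbf 1-q_l)^{-1}$. Induction on $l$ completes the proof.
\end{proof}

\section{Proof of the index theorem}

Let $\sigma\colon(P_1,Q_1)\to(P_2,Q_2)$ be an elliptic symbol. In steps 1--3 we modify it, keeping the notation. By Lemmas~\ref{formal} and~\ref{zero}, these modifications change neither $\ind\sigma$ nor any $I^\gamma(\sigma)$.

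1. \emph{We may assume that $Q_1=Q_2=0$.} A permutation of the coordinates in the boundary component identifies $(P_j,Q_j)\oplus(1,0)$ with $(P_j,0)\oplus(1,Q_j)$. Using this identification, replace $\sigma$ by
$$
(P_2\oplus s_{Q_2})\,(\sigma\oplus1)\,(P_1\oplus s_{Q_1})^{-1}\colon\ (P_1\oplus1,0)\longrightarrow(P_2\oplus1,0).
$$

2. \emph{We may assume that $\sigma_M,P_1,P_2$ do not depend on $x_n$ for $x_n\le\delta$, with some small $\delta>0$.} Substitute $(1-t\chi(x_n))x_n$ for $x_n$, where $0\le t\le1$. This substitution commutes with $\Gamma$ and preserves the transmission property and the values at $x_n=0$. So it gives a homotopy with constant boundary symbol.

3. \emph{We may assume that there is a matrix $w$ over $C^\infty(X)\rtimes\Gamma$ such that $\sigma_X=w$, and $\sigma_M=w$ near $X$.} Let $w(x')$ be the common value of $\sigma_M$ at the two points $(x',0,0,\pm1)$. It is an isomorphism from $P=P_1|_X$ to $P_2|_X$. If $n=1$, then $S^*X$ is empty and the assertion already holds.

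If $n\ge2$, apply Proposition~\ref{factor} to $b=w^{-1}\sigma_X\in\mathcal B_P$, and define symbols $u_l\colon p_1^{\oplus m}\to p_1^{\oplus m}$ by
$$
(u_l)_M=P_1^{\oplus m}-\chi(x_n/\delta)\,\hat q_l,\qquad (u_l)_X=\mathbf 1-q_l .
$$
By Lemma~\ref{neumann}, replacing $q_l$ by $tq_l$ gives a homotopy of elliptic symbols from the identity to $u_l$. So we can replace $\sigma$ by
$$
\bigl(\sigma\oplus p_1^{\oplus(m-1)}\bigr)\,(u_L\cdots u_1)^{-1}.
$$
The new boundary symbol is $w\oplus\mathbf 1$. Near $X$ the new interior symbol does not depend on $x_n$, so it also equals $w\oplus\mathbf 1$ there.

4. \emph{Passage to the double.} We can now choose an extension with $a_X=w$, $r_X=w^{-1}$ on all of $T^*X$, and with $a=w$, $r=w^{-1}$ over a neighborhood of $X$. Then $\ch^\gamma_X=0$, and $\ch_M^\gamma$ vanishes near the boundary. We can also quantize $\sigma$ as $\mathcal D=\chi(x_n/\delta')w+\mathcal D'$, where $\delta'$ is small and the Schwartz kernel of $\mathcal D'$ is supported away from $X$ in both variables.

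Let $Y$ be the double of $M$, with the doubled metric and action. Continue $P_1,P_2,a,r$ to $Y$ by reflection. Then $\mathcal D\oplus\mathcal D$ is an elliptic pseudodifferential operator with shifts on $Y$, and its index is $2\ind\sigma$. The reflection is an isometry commuting with $\Gamma$. Its lift to $T^*Y^\gamma$ is symplectic and so preserves the orientation. Hence the two halves of $Y$ contribute equally:
$$
\int_{T^*Y^\gamma}\ch^\gamma_Y\wedge\,\theta^\gamma=2I^\gamma(\sigma).
$$
By Theorem~\ref{closed}, the series $\sum_{\langle\gamma\rangle}2I^\gamma(\sigma)$ converges absolutely to $2\ind\sigma$. Dividing by two gives~\eqref{formula}, and Theorem~\ref{main} is proved. \qed

\end{document}
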